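\documentclass{article}
\usepackage{amsmath,amsthm}
\usepackage{tikz}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}
\newtheorem{obs}{Observation}
\newcommand{\floor}[2]{\ensuremath{\left\lfloor\frac{#1}{#2}\right\rfloor}}
\newcommand{\eps}{\varepsilon}

\title{A Short Proof of the Bound for Beacon-based Routing in Orthogonal Polygons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A \emph{beacon} is a point of a polygon that, when switched on, pulls a point
robot greedily towards itself. A set of beacons is a \emph{routing set} if a
robot can be led from any point to any other by switching on some of these
beacons in turn, and finally one at the destination. Shermer proved that in an
orthogonal polygon with $n$ vertices, \floor{n-4}{3} beacons always suffice and
are sometimes needed. We give a short proof of this theorem. Along each run of
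consecutive reflex vertices, skip every third vertex and put a beacon beside
each of the others. The result is a routing set because attraction between two
points can fail only when a shortest orthogonal path between them contains an
edge with two reflex ends. The argument needs neither a decomposition of the
polygon nor general position.
\end{abstract}

\section{Background}

\emph{Beacon attraction} was introduced by Biro, Gao, Iwerks, Kostitsyna, and
Mitchell \cite{Biro,BGIKM} as a geometric model of greedy message forwarding in
sensor networks. A robot heads straight for the active beacon, and slides along
any wall in its way for as long as sliding brings it closer. If it arrives, the
beacon \emph{attracts} its starting point.

Given a set $B$ of beacons, a \emph{routing} from $s$ to $t$ is a sequence of
\emph{stops} $s=x_0,x_1,\ldots,x_m=t$ in which every stop attracts its
predecessor and $x_1,\ldots,x_{m-1}\in B$. We call $B$ a \emph{routing set} if
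every ordered pair of points of the polygon has a routing.

For simple polygons with $n$ vertices, the worst-case size of a smallest
routing set is $\lfloor n/2\rfloor-1$ \cite{BGIKM,CM}. For orthogonal polygons
with $r$ reflex vertices, where $n=2r+4$, Bae, Shin, and Vigneron \cite{BSV}
gave an upper bound of $\lfloor 3r/4\rfloor$. Shermer \cite{Shermer} then found
the exact answer,
\[
  \floor{n-4}{3}=\floor{2r}{3}.
\]
His proof is the only one we know of. It repeatedly removes a few rectangles
from the vertical decomposition of the polygon, following a long case analysis
of the lowest three levels of the dual tree. Removing rectangles changes the
attraction relation, so the inductive routings must then be repaired, which
takes a second case analysis.

We instead place all the beacons at once and never alter the polygon. The
induction is on the distance between source and destination, and rests on one
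lemma about why attraction fails. There is then nothing to reduce or repair.

Several ingredients are borrowed. Bae, Shin, and Vigneron \cite{BSV} showed
that the edges with two reflex ends determine which points attract the whole
polygon; theirs is the result closest to our Lemma~\ref{lem:obstruct}. Setting
a beacon slightly off a reflex vertex, in line with an edge, is Shermer's
\emph{repair position}. The lower-bound spiral, its edge lengths, and the plan
of forcing two beacons into each of its sections are also his. There we only
shorten the verification and treat every even $n$.

Section~2 fixes terminology, and Section~3 proves the lemma on failed
attraction. Section~4 proves the upper bound. It ends with a separate short
argument for \emph{locality}, an extra property that Shermer's induction
carries along. Section~5 proves the lower bound.

\section{Preliminaries}

Throughout, $P$ is a simple orthogonal polygon, regarded as a closed region,
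with $n=2r+4$ vertices of which $r$ are reflex. An edge is \emph{reflex} if
both its ends are reflex. A \emph{ceiling} is a horizontal edge with the
exterior of $P$ immediately above it. A path is \emph{monotone} if each
coordinate is weakly monotone along it.

\subsection{Attraction}

Suppose the beacon is at $t$ and the robot is at $z\ne t$. If an initial piece
of the segment $zt$ lies in $P$, the robot follows it. Otherwise $z$ is on the
boundary, and the robot slides along an edge in the direction that decreases
its distance to $t$. If there is no such direction, the robot is stuck. At a
reflex vertex there may be two; as in \cite{Shermer}, the motion is then
\emph{indeterminate}. In both cases the robot stops, and $t$ does not attract
it. The polygonal path traced by the robot is its \emph{attraction path}.

Both kinds of move change a coordinate only towards the corresponding
coordinate of $t$, and never past it. This gives the following.

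\begin{obs}\label{obs:mono}
Every attraction path is monotone.
\end{obs}

\subsection{Orthogonal paths}

An \emph{orthogonal path} is a path in $P$ made of finitely many segments, its
\emph{links}, that are alternately horizontal and vertical. A \emph{shortest
path} always means a shortest orthogonal path, and $d(s,t)$ is the length of
one from $s$ to $t$. Shortest paths exist, since links can be slid, without
increasing the length, onto the finite grid of axis-parallel lines through $s$,
$t$, and the vertices. The function $d$ is a metric. It is continuous, because
$d(z,z')$ is the $L_1$ distance whenever $z'\in P$ is close enough to $z$.

A \emph{staircase} is a monotone orthogonal path. If some staircase joins $s$
to $t$, then the shortest paths from $s$ to $t$ are exactly the staircases.

\begin{lemma}\label{lem:lift}
Suppose that $P$ contains a horizontal segment $zc$, and short vertical
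segments going up from $z$ and from $c$. Then either $P$ contains every
sufficiently thin rectangle with bottom side $zc$, or $zc$ contains a reflex
ceiling.
\end{lemma}

\begin{proof}
Take such a rectangle $Q$, so thin that its vertical sides lie in $P$ and
$Q\setminus zc$ meets no horizontal edge. If $Q\not\subseteq P$, then a
component of $Q\setminus P$ is a strip, of the full height of $Q$, between two
vertical edges. The bottom of the strip lies in $P$, so it is a ceiling joining
these two edges. The exterior angle at each of its ends is $90^\circ$, so it is
reflex.
\end{proof}

\subsection{A small quantity}

Fix $\eps>0$ such that any two disjoint edges are more than $3\eps$ apart.
Distinct parallel edges are disjoint. Hence distinct vertices are more than
$3\eps$ apart, and the only edges within $3\eps$ of a vertex are its own two.

Let $v$ be an end of a reflex edge $e$, and extend the \emph{other} edge at $v$
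by $\eps$ beyond $v$. The tip of the extension is an interior point of $P$, and
we say that it \emph{faces} $e$. For example, the two points facing a reflex
ceiling lie at distance $\eps$ directly below its ends.

\section{Obstructed paths}

\begin{lemma}\label{lem:obstruct}
If $t$ does not attract $s$, then some shortest path from $s$ to $t$ contains a
reflex edge that is faced by neither $s$ nor $t$.
\end{lemma}

\begin{proof}
We distinguish two cases.

\begin{description}
\item[Case 1: no staircase joins $s$ to $t$.]
Let $\gamma$ be a shortest path. It is not monotone, so it has three
consecutive links of which the first and last have opposite directions. By
symmetry, let them go down, across, and up. A thin rectangle in $P$ on top of
the middle link would give a shortcut. So, by Lemma~\ref{lem:lift}, the middle
link contains a reflex ceiling $e$.

If $s$ faced $e$, a rising staircase would join $s$ to each point of $e$. The
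part of $\gamma$ from $s$ to $e$, being shortest, would then be a rising
staircase too. But it contains a downward link. Reversing $\gamma$ shows in the
same way that $t$ does not face $e$.

\item[Case 2: some staircase joins $s$ to $t$.]
By symmetry, let it go up and to the right. The union of all staircases from
$s$ to $t$ is the closed set
\[
  I=\{x\in P : d(s,x)+d(x,t)=d(s,t)\}.
\]
Let $z$ be the last point of the attraction path of $s$ that lies in $I$, and
let $\gamma$ be a staircase from $s$ to $t$ through $z$. The part of $\gamma$
after $z$ is not a single point or segment, since the robot does not reach $t$.
Thus $t$ is strictly above and strictly to the right of $z$. Exchanging the
axes if necessary, assume that $\gamma$ goes right from $z$ to a point $c$ and
then turns up (Figure~\ref{fig}a).

If $P$ contained no segment going up from $z$, then $z$ would not be a reflex
vertex, and would lie on a ceiling that continues to its right. The robot would
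slide along $zc$ and stay in $I$, contrary to the choice of $z$. So
Lemma~\ref{lem:lift} applies to $zc$.

Suppose that $P$ contained a rectangle with bottom $zc$, thinner than the
upward link at $c$ is long. We could divert $\gamma$ through any point of this
rectangle, so the rectangle would lie in $I$. The robot would move from $z$
straight into it, again contrary to the choice of $z$. Hence $zc$ contains a
reflex ceiling $e$.

The point $t$ is higher than $e$, so it does not face $e$. Suppose that $s$
does. Then $s$ is directly below an end of $e$, and since $s$ is not to the
right of $z$, that end is $z$. But $s$ is an interior point, so the robot sets
off straight towards $t$, moving strictly to the right. By
Observation~\ref{obs:mono} it never reaches $z$, a contradiction. \qedhere
\end{description}
\end{proof}

\begin{figure}[htbp]
\centering
\begin{tikzpicture}[scale=0.95]
  \fill[gray!25] (1.5,0.6) rectangle (2.6,1.7);
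  \draw[very thick] (1.5,1.7)--(1.5,0.6)--(2.6,0.6)--(2.6,1.7);
  \draw[dashed] (0,0)--(0.7,0)--(0.7,0.6)--(3.3,0.6)--(3.3,2.2)--(3.8,2.2);
  \fill (0,0) circle (1.5pt) node[left] {$s$};
  \fill (0.7,0.6) circle (1.5pt) node[above] {$z$};
  \fill (3.3,0.6) circle (1.5pt) node[right] {$c$};
  \fill (3.8,2.2) circle (1.5pt) node[right] {$t$};
  \node at (2.05,0.35) {$e$};
  \node at (1.9,-0.9) {(a)};
  \begin{scope}[xshift=6.8cm]
    \fill[gray!25] (0,0)--(2.4,0)--(2.4,2.2)--(1.5,2.2)--(0.8,1.2)--(0,1.2)--cycle;
    \draw[very thick] (0.8,1.2)--(0,1.2)--(0,0)--(2.4,0)--(2.4,2.2)--(1.5,2.2);
    \draw[dotted] (-0.45,0)--(0,0) (2.4,0)--(2.85,0);
    \fill (-0.45,0) circle (2pt) node[left] {$b(v_2)$};
    \fill (2.85,0) circle (2pt) node[right] {$b(v_3)$};
    \node[left] at (0,1.2) {$v_1$};
    \node[below] at (0,0) {$v_2$};
    \node[below] at (2.4,0) {$v_3$};
    \node[right] at (2.4,2.2) {$v_4$};
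    \node at (1.2,-0.9) {(b)};
  \end{scope}
\end{tikzpicture}
\caption{The exterior is shaded. (a) Case 2 of Lemma~\ref{lem:obstruct}, with
$\gamma$ dashed. (b) Two beacons serve three reflex edges.}
\label{fig}
\end{figure}

\section{Upper bound}

\subsection{Placing the beacons}

A \emph{chain} is a maximal sequence $v_1,\ldots,v_k$ of reflex vertices that
are consecutive on the boundary. Let $v_{k+1}$ be the convex vertex following
it. In every chain, \emph{skip} $v_1,v_4,v_7,\ldots$ and \emph{keep} the other
$\lfloor 2k/3\rfloor$ vertices. Each kept vertex $v$ is an end of exactly one
of the edges $v_2v_3,\,v_5v_6,\ldots$. Extend that edge by $\eps$ beyond $v$,
and put a beacon $b(v)$ at the tip (Figure~\ref{fig}b). Let $B$ be the set of
all these beacons. Summing over the chains gives $|B|\le\lfloor 2r/3\rfloor$.

A reflex edge $v_iv_{i+1}$ is faced by $b(v_i)$ if $i\equiv0\pmod 3$, is faced
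by $b(v_{i+1})$ if $i\equiv1$, and has been extended at both ends if
$i\equiv2$. We record this.

\begin{obs}\label{obs:served}
For every reflex edge $uw$, either one of its ends has a beacon that faces it,
or both ends have beacons and the segment $b(u)b(w)$ lies in $P$.
\end{obs}

\subsection{Routing}

The plan is to split a failed pair at the edge supplied by
Lemma~\ref{lem:obstruct}. The detour to a beacon costs $\eps$. To absorb this
cost, put $\rho(x)=0$ for $x\in B$ and $\rho(x)=2\eps$ for all other $x\in P$.
For every kept vertex $v$,
\begin{equation}\label{eq:gap}
  \rho(x)+d(x,v)\ge 2\eps \qquad\text{whenever } x\ne b(v),
\end{equation}
because every beacon other than $b(v)$ is within $\eps$ of another vertex.

\begin{thm}\label{thm:upper}
Every orthogonal polygon with $n$ vertices has a routing set of at most
\floor{n-4}{3} beacons.
\end{thm}

\begin{proof}
Let $W(s,t)=\rho(s)+d(s,t)+\rho(t)$. We show that $B$ gives a routing from $s$
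to $t$, by induction on $\lfloor W(s,t)/\eps\rfloor$.

If $t$ attracts $s$, we are done. Otherwise take the shortest path and the
reflex edge $uw$ given by Lemma~\ref{lem:obstruct}, with $u$ preceding $w$ on
the path. For each $v\in\{u,w\}$,
\begin{equation}\label{eq:split}
  W(s,t)=\bigl[\rho(s)+d(s,v)\bigr]+\bigl[d(v,t)+\rho(t)\bigr].
\end{equation}

Suppose that $b(v)$ faces $uw$ for some $v\in\{u,w\}$. Then $b(v)$ is neither
$s$ nor $t$, so both brackets in \eqref{eq:split} are at least $2\eps$, by
\eqref{eq:gap}. Now $W(s,b(v))$ exceeds the first bracket by at most $\eps$,
and $W(b(v),t)$ exceeds the second by at most $\eps$. Both are therefore at
most $W(s,t)-\eps$. By induction we can route from $s$ to $b(v)$, and from
there to $t$.

Otherwise $b(w)$ attracts $b(u)$, by Observation~\ref{obs:served}. Since $uw$
is longer than $3\eps$, both $W(s,b(u))$ and $W(b(w),t)$ are at most
$W(s,t)-|uw|+\eps<W(s,t)-\eps$. By induction we can route from $s$ to $b(u)$
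and from $b(w)$ to $t$, and we join these two routings.
\end{proof}

\subsection{Local routings}

The proof of the upper bound is complete, and nothing else depends on this
subsection. Shermer's statement of the bound includes one more property, which
we obtain here by applying the same skipping rule to different chains.

Assume, as he does, that $P$ is in \emph{general position}: no two edges are
collinear. Draw the vertical chord, or \emph{vertical}, from each reflex
vertex. The verticals cut $P$ into $r+1$ rectangles, whose adjacency graph is a
tree. A routing is \emph{local} if each of its attraction paths lies in the
union of at most three rectangles.

The vertical of $v$ is an entire side of one rectangle $S(v)$, and part of a
side of a taller rectangle $T(v)$. Call the ends of a vertical reflex edge
\emph{partners}; they have the same rectangle $T$. A side of a rectangle
carries at most two verticals, and if it carries two, they belong to partners.

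\begin{thm}
If $P$ is in general position, then some set of at most \floor{n-4}{3} beacons
gives a local routing for every pair of points.
\end{thm}

\begin{proof}
\emph{Placement.} Join two reflex vertices if they are partners, or if their
verticals are the only two on some rectangle. A vertex is joined to at most one
other through each of its two rectangles. As the rectangles form a tree, the
resulting graph is a disjoint union of paths. Skip the first, fourth, seventh,
\ldots\ vertex of each path. At most $\lfloor 2r/3\rfloor$ vertices are kept,
no two skipped vertices are joined, and no vertex is joined to two skipped
ones.

Take $\eps$ smaller than the width of every rectangle. If a kept vertex $v$ has
a skipped partner, put its beacon in $T(v)$, level with $v$ and at distance
$\eps$ from it. Otherwise put its beacon at the midpoint of its vertical.

Let $B(R)$ be the set of beacons whose vertices have their verticals on the
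rectangle $R$. If $R$ is not a leaf, it carries two joined vertices, so $B(R)$
is nonempty. Widening $R$ by $\eps$ across each side that is an entire vertical
gives a rectangle in $P$ containing $B(R)$. Hence all points of $R\cup B(R)$
attract one another locally. The two rectangles at a kept vertex share a beacon
in this sense, so it remains to cross the skipped verticals.

\emph{Crossing.} Let $v$ be skipped, and let $vw$ be its vertical edge. Cut
$T(v)$ at the level of $w$, and let $L$ be the union of $S(v)$ with the closed
piece containing $v$. (If $w$ is convex, this piece is all of $T(v)$.) Then $L$
is an L-shaped hexagon whose two sides at $v$ lie on the boundary of $P$.

Any $t\in L$ attracts any $s\in L$ along a path in $L$, unless $s$ is a reflex
vertex of $P$ other than $v$. This fact is Shermer's, and the reason is as
follows. If the segment $st$ leaves $L$, it does so through a side at $v$. The
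robot then slides along that side to $v$, from where it sees $t$. It can touch
the far end of that side only by starting there, so its motion is never
indeterminate.

We claim that if $R\in\{S(v),T(v)\}$ is not a leaf, then $B(R)$ meets $L$. If
$R=T(v)$ and $w$ is reflex, the beacon of $w$ will do. Otherwise $R\subseteq
L$. If $R$ carries two partners, then one is kept, and its beacon lies in $R$.
If not, then $R$ has just one other vertical, whose vertex $u$ is joined to
$v$. So $u$ is kept and has no skipped partner, and again its beacon lies in
$R$. This proves the claim.

Thus for any adjacent non-leaves $R$ and $R'$, some beacon of $B(R)$ and some
beacon of $B(R')$ coincide or attract each other locally. The non-leaves form a
subtree, so there are local routings between all their beacons. A leaf contains
no reflex vertex except that of its own vertical. So if $r\ge2$, every point of
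$P$ attracts, and is attracted by, one of these beacons locally. If $r\le1$,
then $P$ is a rectangle or equals $L$, and no beacon is needed.
\end{proof}

\section{Lower bound}

We use the spiral of \cite{Shermer}. Given $r\ge0$, draw an axis-parallel path
$v_0v_1\ldots v_{r+1}$ that always turns left, and whose edge $e_j=v_jv_{j+1}$
has length $l_j=2^{j^2}$. Let the \emph{arm} $A_j$ be the closed rectangle of
width $1$ along the right side of $e_j$, lengthened by $1$ at each end where
the path turns. Consecutive arms share a unit square. The lengths grow so
quickly that all other pairs of arms are disjoint. The union $P$ of the arms is
therefore an orthogonal polygon with $n=2r+4$ vertices.

Let $p=v_0$ and $q=v_{r+1}$. For $1\le j\le r-1$, the set $P\setminus A_j$ has
two components: the part \emph{before} $A_j$, which contains $p$, and the part
\emph{after} $A_j$, which contains $q$.

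\begin{lemma}\label{lem:arm}
For $1\le j\le r-1$, no attraction path meets both components of
$P\setminus A_j$. In particular, every routing set has a beacon in $A_j$.
\end{lemma}

\begin{proof}
Such a path, or its reverse, would visit $A_{j-1}\setminus A_j$, then $A_j$,
then $A_{j+1}\setminus A_j$. The first and last of these sets lie strictly to
the left of the directed line through $e_j$, and no point of $A_j$ does. This
contradicts Observation~\ref{obs:mono}.
\end{proof}

Cut across the corridor at the midpoints of $e_0,e_3,e_6,\ldots$. A
\emph{section} is the part of $P$ strictly between two consecutive cuts.

\begin{lemma}\label{lem:section}
Every routing set has at least two beacons in each section.
\end{lemma}

\begin{proof}
Let the cuts be at $e_{i-2}$ and $e_{i+1}$, so that the section contains
$A_{i-1}$ and $A_i$. Put the origin at $v_i$, with $e_i$ on the positive
$x$-axis and $e_{i-1}$ on the positive $y$-axis. Suppose that the section has
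fewer than two beacons. By Lemma~\ref{lem:arm} it has exactly one, $b$, which
lies in the square $A_{i-1}\cap A_i=[-1,0]^2$.

In a routing from $p$ to $q$, let $t$ be the first stop lying after $A_i$. By
Lemma~\ref{lem:arm}, the preceding stop is in $A_i$, so it is $b$. The same
lemma prevents $t$ from lying after $A_{i+1}$, so $t\in A_{i+1}$. As $t$ is $q$
or a beacon other than $b$, it is outside the section. Its coordinates
therefore satisfy $0<x\le l_i+1$ and $y\ge l_{i+1}/2$.

Likewise, a routing from $q$ to $p$ yields a point $t'\in A_{i-2}$ that
attracts $b$, with $x\ge l_{i-2}/2$ and $0<y\le l_{i-1}+1$. Since
\[
  \frac{l_{i+1}/2}{l_i+1}>\frac{l_{i+1}}{4l_i}=2^{2i-1}
  =\frac{4l_{i-1}}{l_{i-2}}>\frac{l_{i-1}+1}{l_{i-2}/2},
\]
the point $t$ is strictly above the line $y=2^{2i-1}x$, and $t'$ is strictly
below it.

If $b=v_i$, the motion from $b$ towards $t$ is indeterminate. So $b\ne v_i$. If
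$b$ is on or above the line, a robot going from $b$ towards $t$ leaves the
square through its top side, strictly to the left of $v_i$. It is then before
$A_i$ and has $y>0$. By monotonicity it never returns to $A_i$, where $y\le0$,
so it cannot reach $t$. If $b$ is below the line, the same argument with the
axes exchanged shows that a robot at $b$ cannot reach $t'$. Either way we have
a contradiction.
\end{proof}

The lemma also holds if, instead of stopping at an indeterminate vertex, the
robot always turns to the same side. A robot at $b=v_i$ then takes the wrong
edge for one of $t$ and $t'$.

\begin{thm}[Shermer \cite{Shermer}]
For every even $n\ge4$, \floor{n-4}{3} beacons are always sufficient and
sometimes necessary for routing in an orthogonal polygon with $n$ vertices.
\end{thm}

\begin{proof}
Sufficiency is Theorem~\ref{thm:upper}. The spiral with $r=(n-4)/2$ has
$\lfloor r/3\rfloor$ disjoint sections, and each needs two beacons by
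Lemma~\ref{lem:section}. If $r\equiv2\pmod3$, then $A_{r-1}$ lies beyond the
last cut, and needs one more by Lemma~\ref{lem:arm}. In every case the total is
$\lfloor 2r/3\rfloor=\floor{n-4}{3}$.
\end{proof}

\end{document}
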